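# Optimal Encodings for Multidimensional Range Minimum and Top-k Queries

Claude

*Autonomous unpublished manuscript*

## Abstract

Given a multidimensional array and a box of cells, a *range minimum query* asks for the position of the smallest value in the box. A *range top-$k$ query* asks for the positions of the $k$ smallest values in sorted order. For an $m\times n$ array with $m\le n$ and $N=mn$ cells, encoding all range minima is known to take $\Theta(N\log m)$ bits. Brodal, Brodnik, and Davoodi [ESA 2013; full version, 2026] asked whether the constant factor can be reduced, and whether an encoding of this order can be built in $O(N\log m)$ time.

We settle both questions. The encoding complexity is $N\log m\pm O(N)$ bits, and an $O(N\log m)$-bit encoding can be built deterministically in $O(N\log m)$ time, which is optimal. The proof of the space bound uses a generating tree similar to those of Jo, Kim, Sadakane, and Satti [2026]. The same argument determines the encoding complexity of top-$k$ queries up to $O(N)$ bits, for every $k$ and every fixed dimension.

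We also give a constant-time range minimum data structure that is succinct unless the array is very elongated. On square arrays it uses asymptotically half the space of the array of ranks.

## 1 Introduction

Let $A$ be an $n_1\times\dots\times n_d$ array over a total order, with $n_1\le\dots\le n_d$ and ties broken by position. A *box* is a product of $d$ index intervals. For a box $R$, we study two queries:

1. $\mathsf{RMin}(R)$, the *range minimum query*, reports the cell of $R$ with the smallest value.
2. $\mathsf{Top}_k(R)$, the *range top-$k$ query*, reports the $\min(k,|R|)$ smallest cells of $R$ in increasing order of value.

We write $N=n_1\cdots n_d$, $n=n_d$, and $m=N/n$. A *row* is a line of cells along the last axis, and the last coordinate of a cell is its *column*. Thus $A$ has $m$ rows and $n$ columns in every dimension. For cells $x$ and $y$, we abbreviate $A[x]<A[y]$ to $x<y$.

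An *encoding* is a bit string from which all queries can be answered without $A$. Two arrays are *equivalent* if no query distinguishes them. The logarithm of the number of equivalence classes is the *information-theoretic lower bound* (ITLB), and a representation within a factor $1+o(1)$ of it is *succinct*.

Logarithms are binary. The dimension $d$ is fixed, and hidden constants depend only on $d$. Running times refer to a word RAM with $\Theta(\log N)$-bit words that accesses the values of $A$ only through comparisons.

### 1.1 Previous results

In one dimension, the leading constants are known. Fischer and Heun [9] support $\mathsf{RMin}$ in constant time with the optimal $2n+o(n)$ bits. Gawrychowski and Nicholson [11] obtained optimal encodings for $\mathsf{Top}_k$. Recently, Jo, Kim, Sadakane, and Satti [14] found the ITLB for every combination of next/previous larger/smaller value queries. They read the history of a stack-based construction as a path in a generating tree, in which labels are stack sizes and node colors appear as multiplicities.

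In two dimensions, Demaine, Landau, and Weimann [7] proved that $\mathsf{RMin}$ needs $\Omega(N\log N)$ bits on square arrays. Brodal, Davoodi, and Rao [4] extended this to $\Omega(N\log m)$, with a leading constant of at most $1/4$. Golin et al. [13] showed that the ITLB is $5n-O(\log n)$ for $m=2$.

Brodal, Brodnik, and Davoodi [3] gave an $O(N\log m)$-bit encoding. Their approach sorts the whole array, divides it into components, and stores both a row index and a local rank for each cell. Their full version lists as open problems the reduction of the constant factor and a construction in $O(N\log m)$ time. It also asks for efficient queries. Gawrychowski, Górkiewicz, and Satti [10] obtained $O(\log^{1/\alpha}n)$ query time with $O(\alpha N(\log m+\log\log n))$ bits, for $1\le\alpha\le\log\log n$.

For two-dimensional $\mathsf{Top}_k$, Jo, Lingala, and Satti [15] gave an encoding of $N\log k+O(Nm)$ bits and noted a lower bound of $\Omega(N\log(mk))$ bits. To our knowledge, no leading constant was known for growing $m$, even for $k=1$.

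### 1.2 Our results

For $1\le k\le N$, let $g$ be the least positive integer with

$$\prod_{i=1}^d\lceil n_i/g\rceil\le k .$$

We always have $g\le n$, with equality when $k=1$.

**Theorem 1 (Lower bounds).** *The ITLB for $\mathsf{Top}_k$ is at least $N\log(N/g)-O(N)$ bits. In particular, the ITLB for $\mathsf{RMin}$ is at least $N\log m-O(N)$ bits.*

**Theorem 2 (Upper bounds).**

1. *$\mathsf{RMin}$ has an encoding of at most $N\log m+4N$ bits, and $\mathsf{Top}_k$ has an encoding of $N\log(N/g)+O(N)$ bits.*
2. *For $m\ge2$, an $O(N\log m)$-bit encoding for $\mathsf{RMin}$ can be constructed deterministically in $O(N\log m)$ time.*
3. *$\mathsf{RMin}$ can be supported in constant time with $N\log m+O(N\sqrt{\log n\log\log n})$ bits.*

The time in part 2 is optimal, because the comparisons must identify the equivalence class, and at least $N-1$ are needed to find the minimum. The structure in part 3 is succinct whenever $\log m=\omega(\sqrt{\log n\log\log n})$.

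For $d=2$, the inequalities $n/g\le k$ and $N/g^2\le k$ are necessary for the condition defining $g$, and they become sufficient after doubling $g$. Hence the ITLB for two-dimensional top-$k$ queries is

$$N\log\min\{mk,\sqrt{Nk}\}\pm O(N).$$

| Quantity | Earlier bound | This paper |
|---|---|---|
| $\mathsf{RMin}$, lower bound | $\Omega(N\log m)$ [4] | $N\log m-O(N)$ |
| $\mathsf{RMin}$, upper bound | $O(N\log m)$ [3] | $N\log m+4N$ |
| Time to build an $O(N\log m)$-bit encoding | at least the time to sort $A$ [3] | $O(N\log m)$ |
| $\mathsf{RMin}$ in $O(1)$ time, $m=n$ | $O(N\log n)$ [4] | $(1+o(1))N\log n$ |
| $\mathsf{Top}_k$, lower bound | $\Omega(N\log(mk))$ [15] | $N\log\min\{mk,\sqrt{Nk}\}-O(N)$ |
| $\mathsf{Top}_k$, upper bound | $N\log k+O(Nm)$ [15] | $N\log\min\{mk,\sqrt{Nk}\}+O(N)$ |

*Table 1. Bounds for $m\times n$ arrays. Space is measured in bits.*

Section 2 presents our stack construction. Sections 3 and 4 prove Theorems 1 and 2, respectively. Three lemmas of Section 4 are proved in Appendix A.

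## 2 Preliminaries

**Generating trees.** A *generating tree* lists objects by size, and the children of an object are its one-step extensions. A *succession rule* gives the labels of the children in terms of the label of the parent, with superscripts for multiplicities. The rule with root $(1)$ and $(\ell)\rightsquigarrow(1)(2)\cdots(\ell+1)$ describes the size of a stack after each push. Its $N$-th level is counted by the $N$-th Catalan number, which is at most $4^N$.

**Slabs and chains.** Following [10], two cells in different rows *see each other* if each is the minimum of its own row over the columns from one cell to the other, inclusive.

A *slab* consists of all cells in an interval of columns. Within a slab, the prefix minima of a row form its *left chain*, and the suffix minima form its *right chain*. Values are monotone along a chain. A cell is *exposed* in a slab if it belongs to one of the $2m$ chains. It is then exposed in every smaller slab that contains it.

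**The stack construction.** Put $b_i=\lceil n_i/g\rceil$ and $w=b_d$, so that $w\le k$. We delete the cells of $A$ one at a time. The following notions refer to the current set of deleted cells.

- In each row, number the deleted cells from left to right and cut out those numbered $w,2w,\dots$. The remaining intervals are the *segments*. Each contains fewer than $w$ deleted cells.
- The *leader* of a segment is its smallest undeleted cell, if there is one.
- The *view* $V(x)$ is the set of cells $y$ such that the box spanned by $x$ and $y$ contains fewer than $k$ deleted cells.
- The *candidates* of $x$ are the leaders of the segments that meet $V(x)$, listed by position.

**Algorithm 1.** Construction of the deletion order.

```
while some cell is undeleted:
    if the stack is empty, push the first leader
    x := top of the stack
    if some candidate of x is smaller than x:
        push the first such candidate
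    else:
        pop x and delete it
```

**Proposition 3.** *Algorithm 1 has the following properties.*

1. *Every cell is pushed exactly once.*
2. *For every box $R$, the first $\min(k,|R|)$ cells deleted from $R$ are $\mathsf{Top}_k(R)$, in order.*
3. *The leaders are determined by the set of deleted cells and the answers to $\mathsf{Top}_w$ queries within single rows.*

*Proof.* Values decrease toward the top of the stack, so a cell on the stack is not pushed again. A popped cell is deleted. This gives part 1.

Suppose $x\in R$ is deleted while $R$ contains fewer than $k$ deleted cells. Then $R\subseteq V(x)$. An undeleted cell $y\in R$ with $y<x$ would lie in a segment whose leader is a candidate smaller than $x$. So $x$ is the smallest undeleted cell of $R$, which gives part 2.

By part 2, a segment with $t<w$ deleted cells has lost exactly its $t$ smallest cells. Its leader is therefore its $(t+1)$-st smallest cell, which gives part 3. ∎

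## 3 Lower bounds

### 3.1 Main ideas

The earlier lower bounds [4, 7] arrange the array so that queries compare cells on distant antidiagonals. We keep this idea and make two changes. We use every cell of the array, which gives the leading constant. We also replace cells by blocks of volume $\Theta(k)$, which gives the dependence on $k$.

The comparisons revealed by queries form a graph in which a typical vertex has degree about $N/g$. A generating tree then counts the possible outcomes of these comparisons.

### 3.2 Generating tree for acyclic orientations

The next bound is known [12, 16]. We include its short proof.

**Lemma 4.** *Every graph has at least $\prod_x(\deg(x)+1)/e$ acyclic orientations, where each factor is divided by $e$.*

*Proof.* Order the vertices, and let level $i$ of a generating tree consist of the acyclic orientations induced on the first $i$ vertices. Suppose the next vertex $x$ has $j_x$ earlier neighbors. Inserting $x$ into a fixed topological order shows that every node has at least $j_x+1$ children. So there are at least $\prod_x(j_x+1)$ leaves.

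In a random vertex order, $j_x$ is uniform on $\{0,\dots,\deg(x)\}$. Since $t!\ge(t/e)^t$, the expectation of $\log(j_x+1)$ is at least $\log((\deg(x)+1)/e)$. Some order attains at least the expected sum. ∎

### 3.3 Lower bounds for top-k queries

Let $q_i=\min(n_i,4g)$. Divide axis $i$ into $q_i$ intervals whose lengths differ by at most one. This divides the array into *blocks*, indexed by vectors $z$ with $0\le z_i<q_i$.

The $i$-th side of a block lies between $n_i/(2q_i)$ and $\lceil b_i/4\rceil$. If all $b_i$ equal $1$, every block is a single cell. Otherwise every block has at most $\frac12\prod b_i\le k/2$ cells. In both cases, two blocks together have at most $k+1$ cells.

Write $|z|=\sum z_i$, $Q=\sum q_i$, and $T=Q-d$. The *layer* of block $z$ is $\lambda(z)=\min(|z|,T-|z|)$. Two blocks $z,z'$, possibly equal, are *opposite* if they are comparable coordinatewise and $|z|+|z'|=T$. Let $H$ be the graph that joins distinct cells lying in opposite blocks.

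**Proposition 5.** *There are at least as many equivalence classes for $\mathsf{Top}_k$ as acyclic orientations of $H$.*

*Proof.* Opposite blocks have the same layer. Hence every acyclic orientation is realized by an array in which lower layers have smaller values.

In such an array, let $R$ be the box spanned by opposite blocks $z\le z'$. Every other block $z''$ of $R$ satisfies $|z|<|z''|<T-|z|$, so it lies in a higher layer. The cells of $z$ and $z'$ are therefore the smallest cells of $R$. There are at most $k+1$ of them, so $\mathsf{Top}_k(R)$ determines their order. Thus the queries recover the orientation. ∎

**Proposition 6.** *The average of $\log(\deg_H(x)+1)$ over all cells is at least $\log(N/g)-O(1)$.*

*Proof.* Let $x$ lie in block $z$, and put $s=\min(\lambda(z),T-2\lambda(z))$. Suppose first that $|z|\le T/2$, and put $\rho_i=q_i-z_i$. The blocks opposite to $z$ are the blocks $z+\delta$ with $0\le\delta_i<\rho_i$ and $|\delta|=T-2|z|$.

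The level sizes of a product of chains are symmetric and unimodal [5]. Here the top level is $T-|z|$, so levels $T-2|z|$ and $|z|$ have the same size. The lower of the two is level $s$. The number of opposite blocks is therefore at least $1/(s+1)$ times the number of vectors $\delta$ with $|\delta|\le s$.

Let $\theta=(s+1)/Q\le1$. Every $\delta$ with $0\le\delta_i<\theta\rho_i$ for all $i$ has $|\delta|<s+1$, and there are at least $\theta^d\prod\rho_i$ such vectors. Multiplying by the minimum block size and using $s+1\le Q\le4dg$, we get

$$\deg_H(x)+1\ \ge\ \frac{N}{2^{d+2}dg}\left(\frac{s+1}{Q}\right)^{d}\prod_{i=1}^d\frac{\rho_i}{q_i}.\tag{1}$$

For $|z|>T/2$, the same inequality holds with $\rho_i=z_i+1$, by symmetry.

Now choose $x$ uniformly at random. The $z_i$ are independent, and each value of $z_i$ has probability at most $2/q_i$. So each value of $\rho_i$ has probability at most $4/q_i$. Each value of $|z|$ has probability at most $2/q_d\le2d/Q$. At most four values of $|z|$ give the same $s$, so each value of $s$ has probability at most $8d/Q$.

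If $Y\in\{1,\dots,M\}$ takes each value with probability at most $c/M$, then

$$\mathbb E\log(M/Y)\le\frac cM\log\frac{M^M}{M!}\le c\log e .$$

Take logarithms in (1), and apply this bound to $s+1$ and to each $\rho_i$. ∎

Lemma 4 and Propositions 5 and 6 together prove Theorem 1.

## 4 Upper bounds

### 4.1 Main ideas and key lemmas

Jo et al. [14] record the behavior of two stack constructions in a single colored ordinal tree. Algorithm 1 lets us do the same for $m$ rows. Its pushes and pops form one ordinal tree, and the color of a node says which candidate was pushed. For $k=1$, this amounts to naming a cell by its row, a device also used in [3]. The tree already determines the deletion order, so no ranks have to be stored. What remains is to bound the number of colors.

**Lemma 7.** *A cell has at most $m$ candidates if $k=1$, and $O(m)$ candidates for every $k$.*

For fast construction, we sort only selected groups of cells. An *arc* $x\to y$ records the fact that $x<y$. A pair of cells is *settled* if a directed path leads from the smaller to the larger. We always include the parent-to-child arcs of the Cartesian tree of each row, which take $O(N)$ time to compute. They settle the minimum of any row interval against the rest of that interval.

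**Lemma 8.** *Let $m\ge2$, and consider $t$ consecutive slabs of width at most $W$, where $W\ge m^{10}$. Suppose that $t\le W^{1/8}$ or $\log W\ge4m^4$. Give each cell exposed in its slab an integer cost in $[1,m]$. In $O(tmW)$ time, one can compute arcs and groups of exposed cells with the following properties.*

1. *Each group is a union of $O(m^4)$ contiguous parts of chains.*
2. *The total cost of the groups is at most eight times the total cost of the exposed cells.*
3. *Once each group is sorted and its consecutive cells are joined by arcs, any two cells in different slabs that see each other are settled.*

For fast queries, it suffices to compare cells that see each other, as observed in [10].

**Lemma 9.** *With $N\log m+O(N\sqrt{\log n\log\log n})$ bits, any two cells that see each other can be compared in constant time.*

### 4.2 Encodings of optimal size

We first recall the one-dimensional bound of Gawrychowski and Nicholson.

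**Lemma 10 ([11]).** *Rows of length $n$ form at most $\binom{(w+1)n}{n}$ equivalence classes for $\mathsf{Top}_w$.*

*Proof.* Scan the row from left to right. Call a scanned cell *live* while fewer than $w$ later scanned cells are smaller than it. Let $\delta_j$ be the number of live cells larger than cell $j$ when it is scanned.

By induction, $\delta_1,\dots,\delta_j$ determine the live cells after step $j$, their order, and the number of smaller cells that follow each of them. The answer for any interval ending at $j$ consists of such cells, so it is determined too. Each cell is counted at most $w$ times, and hence $\sum\delta_j\le wn$. There are $\binom{(w+1)n}{n}$ such sequences. ∎

*Proof of Theorem 2(1).* Let $c$ be the bound of Lemma 7. Label each push of Algorithm 1 with the resulting stack size. If the stack was nonempty, color the push with the index of the chosen candidate. Every run is then a path to level $N$ of the generating tree

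$$\text{Root: }(1),\qquad(\ell)\rightsquigarrow(1)(2)^c(3)^c\cdots(\ell+1)^c .$$

This level has at most $(4c)^N$ nodes.

We encode the path together with the $\mathsf{Top}_w$ class of every row. The decoder replays the run. The labels specify the pops, and all cells left after the last push are popped. The deleted cells determine the segments and views, and Proposition 3(3) supplies the leaders. Each color therefore identifies the pushed cell. The decoder thus recovers the deletion order, which answers every query by Proposition 3(2).

The number of classes is consequently at most

$$\binom{(w+1)n}{n}^{m}(4c)^N .$$

For $k=1$, we have $w=1$ and $c=m$, and this number is at most $(16m)^N/2$. So $N\log m+4N$ bits suffice. In general, the number is at most $(4ec(w+1))^N$. Since $c=O(m)$ and $w+1\le3n/g$, its logarithm is at most $N\log(N/g)+O(N)$. ∎

### 4.3 Construction in optimal time

*Proof of Theorem 2(2).* We settle all pairs that see each other in $O(N\log m)$ time, and then sort the arcs topologically. The minimum of a box sees the minimum of every other row of the box. It therefore precedes all other cells of the box in the topological order, so this order answers every query. As the encoding, we store the outcomes of the $O(N\log m)$ comparisons made. The decoder reruns the algorithm with these outcomes.

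**Levels.** Let $e_0=\lceil10\log m\rceil$ and $e_{j+1}=e_j+\lfloor e_j/8\rfloor$. Let $J$ be the first index with $e_J\ge4m^4$ or $2^{e_J}\ge n$. The $e_j$ grow geometrically, so $J=O(\log m)$.

For $j\le J$, level $j$ divides the array into aligned slabs of width $2^{e_j}$, the last possibly narrower. Level $J+1$ is the whole array. Each level-$0$ slab has $m^{O(1)}$ cells, so we can sort all of them in $O(N\log m)$ total time. This settles the pairs inside them.

For $j=J,\dots,0$, we process every slab $P$ of level $j+1$. Consider the cells of $P$ that are exposed in their level-$j$ slabs. Call such a cell *old* if $j<J$ and it is exposed in $P$, and *new* otherwise. Exposure passes to smaller slabs, so a cell is new at most once. We maintain the invariant that the old cells of $P$ are already sorted.

**Forming the groups.** Give old cells cost $1$ and new cells cost $\lceil\log m\rceil$. If $P$ contains $t\ge2$ slabs of level $j$, apply Lemma 8 with $W=2^{e_j}$. Its hypothesis holds: $t\le W^{1/8}$ when $j<J$, and $t\ge2$ forces $\log W\ge4m^4$ when $j=J$. This takes $O(tmW)=O(|P|)$ time.

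For every $t$, we also form one group from the exposed cells of each level-$j$ slab. Sorting these extra groups maintains the invariant.

**Sorting the groups.** For each old cell, list the groups that contain it. One pass through the sorted old cells then puts the old part of every group in order. The new part of a group consists of $O(m^4)$ sorted sequences, which a heap merges in $O(\log m)$ time per cell. A linear merge combines the two parts.

The time for sorting is thus proportional to the total cost of the groups. By Lemma 8(2), processing $P$ takes $O(|P|)$ time plus $O(\log m)$ per new cell. The sum over all slabs and levels is $O(N(J+1)+N\log m)=O(N\log m)$.

Every pair of cells not contained in a level-$0$ slab is separated at some level. If the two cells see each other, Lemma 8(3) settles them there. ∎

### 4.4 Supporting queries in constant time

*Proof of Theorem 2(3).* We use a standard blocked sparse table. Let $B=\lceil\log n\rceil^3$. On each axis, call an interval *short* if its length is a power of two that is at most $B$. Call it *long* if it consists of $2^j$ aligned blocks of length $B$, for some $j$.

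Every interval is a union of at most six short or long intervals. Axis $i$ has $O(n_i\log B)$ short intervals and $O(n_i\log n/B)$ long intervals. For each product of such intervals, store the offset of its minimum. This needs $O(\log B)$ bits if all factors are short, and $O(\log n)$ bits otherwise. The total is $O(N(\log\log n)^{d+1})$ bits. We also store the structure of Lemma 9 and, for each row, the $O(n)$-bit constant-time structure of [9].

For a query box, the tables give at most $6^d$ cells, one of which is the answer. Replace each by the minimum of its row within the columns of the box. The answer is kept, and any two distinct resulting cells see each other. Lemma 9 finds the smallest in constant time. ∎

## 5 Conclusions

We determined the encoding complexity of range minimum and top-$k$ queries up to $O(1)$ bits per cell in every fixed dimension. We also showed that building an asymptotically optimal range minimum encoding takes $\Theta(N\log m)$ time.

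Our results have three limitations. They do not determine the linear term, so they give no exact constant for a fixed number of rows such as $m=3$. The fast construction does not attain the leading constant of Theorem 2(1). Finally, our constant-time structure handles only $k=1$, and it is succinct only when $m$ is large enough.

**AI Usage Disclosure.** This paper was written by an AI system and has not been refereed.

## A Omitted Proofs in Section 4

### A.1 Proof of Lemma 7

The intersection of $V(x)$ with a row is either empty or an interval containing the column of $x$. For $k=1$, it contains no deleted cell, so it meets at most one segment.

In general, an interval with $t$ deleted cells meets at most $2+t/w$ segments. Since $w\ge n/g$, it suffices to show that $V(x)$ contains $O(N/g)$ deleted cells. This is trivial for $g=1$, so assume $g\ge2$. By symmetry among the $2^d$ orthants, it is enough to bound the set $X$ of deleted cells of $V(x)$ whose coordinates are all at least those of $x$.

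Let $v=\prod b_i\le k$. The minimality of $g$ gives

$$k<\prod_i\lceil n_i/(g-1)\rceil\le2^dv .$$

Tile the array with blocks of sides $b_1,\dots,b_d$, truncated at the boundary. The number of blocks is $G\le2^dN/v\le4^dN/k$.

Let $I=\{i:n_i\ge g\}$, which contains $d$. There are at least $g/2$ blocks along each axis in $I$, and $b_i=1$ for the other axes. Partition the blocks into *diagonals*, where one step along a diagonal advances by one block on every axis in $I$. The first block of a diagonal is first along some axis in $I$, so there are at most $2dG/g$ diagonals.

On one diagonal, take the last block that meets $X$, and a cell $y\in X$ in it. All cells of $X$ in earlier blocks of the diagonal lie in the box spanned by $x$ and $y$. There are fewer than $k$ of them, because $y\in V(x)$. The last block has at most $k$ cells. Hence $|X|\le2k\cdot2dG/g=O(N/g)$. ∎

### A.2 Proof of Lemma 8

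An ordering of the vertices of a graph has *cutwidth* at most $\kappa$ if at most $\kappa$ edges cross each gap between consecutive vertices. We need two facts about such graphs. The first is an elementary growth bound; see [6] for related results. The second is a form of the tree-partition theorem in [8].

**Lemma 11.** *Let a graph $(V,E)$ be given with an ordering of cutwidth at most $\kappa$, where $\kappa\ge1$.*

1. *A subtree of diameter at most $D$ has at most $(D+1)^\kappa$ vertices.*
2. *In $O(|V|(|V|+|E|))$ time, one can find sets of at most $21\kappa^2$ vertices each, such that every edge lies inside some set and every vertex belongs to at most two sets.*

*Proof.* For part 1, remove the edges of the path between the first and last vertices of the subtree. This path crosses every gap between them. At most $D+1$ trees remain, each of diameter at most $D$ and cutwidth at most $\kappa-1$. A tree of cutwidth $0$ is a single vertex, so the claim follows by induction.

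For part 2, we recurse on pairs $S\subseteq U\subseteq V$ with $U\neq\emptyset$ and $|S|\le3\kappa$, starting from $U=V$ and $S=\emptyset$. If $S$ is empty, add any vertex of $U$ to it.

Degrees are at most $2\kappa$, so $S$ has at most $6\kappa^2$ neighbors in $U\setminus S$. Divide $U\setminus S$ into at most $6\kappa$ intervals $U_j$ of the ordering, each containing at most $\kappa$ of these neighbors. Let $S_j$ consist of the vertices of $U_j$ that have a neighbor in $S$ or in another interval. Then $|S_j|\le\kappa+2\kappa$. Output $S\cup\bigcup_jS_j$, and recurse on each pair $S_j\subseteq U_j$.

The output set has at most $3\kappa+18\kappa^2$ vertices. It contains every edge within $U$ that does not lie within a single $U_j$. A vertex is output at most once as a member of some $S_j$ and once as a member of $S$, after which it leaves the recursion. There are at most $|V|$ calls, and each takes linear time. ∎

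We now prove Lemma 8. First compute the $2mt$ chains as sorted arrays, with prefix sums of their costs. This takes $O(tmW)$ time.

To *anchor* a chain at a cell $z$, find by binary search its largest entry below $z$ and its smallest entry above $z$. Join those that exist to $z$ by arcs. Consecutive entries of a chain are settled by Cartesian-tree arcs, so this settles $z$ against the whole chain.

**Tasks.** Fix an ordered pair of distinct rows $(r,r')$, and let $\mu_p$ be the smallest cell of these two rows in slab $p$. For $p<p'$, put

$$\sigma=\max(\mu_p,\mu_{p'}),\qquad\tau=\min_{p<i<p'}\mu_i,$$

where the minimum of the empty set is $\infty$. If $\sigma<\tau$, we create a *task* with these two values. The task is an edge between the right chain of row $r$ in slab $p$ and the left chain of row $r'$ in slab $p'$. We anchor both chains at $\sigma$.

For each task, either $p$ is the previous smaller value of $p'$ in the sequence $\mu$, or $p'$ is the next smaller value of $p$. So a row pair has at most $2t$ tasks, and the usual stack scan finds them, with their values, in $O(t)$ time.

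A task is *active at* $a$ if $\sigma<a\le\tau$. Equivalently, $p$ and $p'$ are consecutive among the slabs $i$ with $\mu_i<a$. This has two consequences.

- Tasks of one row pair that share a chain have disjoint ranges $(\sigma,\tau]$, and the scan produces them in monotone order. We keep them in a queue in increasing order. Each chain has fewer than $m$ queues.
- For each row pair, at most one task active at $a$ crosses a given slab boundary. Order the chains by slab. A task that crosses a gap inside a slab also crosses one of the two boundaries of that slab. So the tasks active at $a$ form a graph of cutwidth at most $\kappa=2m^2$.

**Handling a task.** Each chain has a *finished* prefix of smallest entries, initially empty. While tasks remain, we choose any task $f$ and handle it as follows.

Let $a=\tau(f)$. The *backlog* of a chain consists of its unfinished entries smaller than $a$. For a set $S$ of chains, let $\operatorname{cost}(S)$ be the total cost of their backlogs. We grow a ball around $f$ in the manner of Awerbuch [1]. Let $S_0$ consist of the two chains of $f$. For $i=0,1,\dots$, do the following.

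1. Inspect the front task of every queue of the chains in $S_i$. If one has $\tau<a$, abandon the search, handle that task recursively, and restart the search for $f$.
2. Otherwise, follow all these front tasks that are active at $a$. Let $S_{i+1}$ be $S_i$ together with the chains reached.
3. Stop if $\operatorname{cost}(S_{i+1})\le2\operatorname{cost}(S_i)$.

When the search stops, apply Lemma 11(2) to the graph of followed tasks on $S_{i+1}$. For each resulting set of chains, output the union of their backlogs as a group. If $a\ne\infty$, anchor all chains of $S_{i+1}$ at $a$. Then declare the backlogs of the chains in $S_i$ finished, and remove $f$.

The task $f$ is at the front of both its queues at this point, since an earlier task would have $\tau\le\sigma(f)<a$.

**Size and cost of the groups.** Each group uses $O(\kappa^2)=O(m^4)$ chains. The groups of one step cost at most $2\operatorname{cost}(S_{i+1})\le4\operatorname{cost}(S_i)$, which is four times the cost of the entries finished in that step. Each entry is finished at most once, and a cell belongs to at most two chains. This proves properties 1 and 2.

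**Running time.** The value $\tau$ strictly decreases along the recursion, so each task is handled once. Every search ends by starting or by completing a task. Hence there are at most $4m^2t$ searches.

We claim that every search reaches $O(mW^{1/8})$ chains. If $t\le W^{1/8}$, this is immediate. Otherwise $\kappa\le\sqrt{\log W}$. The task $f$ and all followed tasks are active at $a$, and they contain a spanning tree of $S_i$ of diameter at most $2i+1$. By Lemma 11(1), $|S_i|\le(2i+2)^\kappa$.

If the search enters round $i\ge1$, the cost has more than doubled in every earlier round. Costs are integers, so

$$2^{i-1}\le\operatorname{cost}(S_i)\le mW(2i+2)^\kappa .$$

It follows that $i=O(\log W)$. Therefore $|S_{i+1}|\le2^{O(\sqrt{\log W}\log\log W)}=O(W^{1/8})$, which proves the claim.

Each chain reached needs $O(m+\log W)$ time for its queues, backlog, and anchor. Groups are output as lists of index ranges. Including Lemma 11(2), one search takes $O(m^3W^{1/4})$ time. All searches and initial anchors together take $O(m^5tW^{1/4})=O(tW)$ time, because $W\ge m^{10}$.

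**Correctness for a task.** Let a task $f$ join chains $C$ and $C'$. We show that any $x\in C$ and $y\in C'$ that are both smaller than $\tau(f)$ are settled.

At least one of them is at least $\sigma(f)$. If the other is at most $\sigma(f)$, the anchors at $\sigma(f)$ settle the pair. So assume that both exceed $\sigma(f)$.

Both entries are finished by the time $f$ is removed. Consider the first step that finishes one of them, say $x$, and let $a$ be its threshold. Then $\sigma(f)<x<a$, the task $f$ is still queued, and $C\in S_i$.

Every front task of $C$ has $\tau\ge a$, so every task behind a front task has $\sigma\ge a$. Hence $f$ is a front task and is active at $a$. It is followed, so the backlogs of $C$ and $C'$ lie in a common group. If $y<a$, this group contains both $x$ and $y$. Otherwise $x<a\le y$, and the anchors at $a$ settle the pair.

**Correctness for all pairs.** Let $x$ lie in the right chain of row $r$ in slab $p$, and let $y$ lie in the left chain of row $r'\ne r$ in slab $p'>p$. Suppose that each is smaller than all cells of its own row in the slabs strictly between $p$ and $p'$. Cells in different slabs that see each other satisfy these conditions. We show by induction on $p'-p$ that the pair is settled.

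Let $z$ be the smallest cell of rows $r$ and $r'$ in the slabs strictly between, or $\infty$ if there are no such slabs. If $x,y<z$, then $(p,p')$ defines a task with $\tau=z$, and the preceding argument applies.

Otherwise, assume by symmetry that $z<y$. Then $z$ lies in row $r$, so $x<z<y$. The cell $x$ is the minimum of its row from $x$ to $z$, so Cartesian-tree arcs settle $(x,z)$. The cell $z$ belongs to the right chain of its slab, and the pair $(z,y)$ satisfies the conditions with a smaller distance. It is settled by induction. This proves property 3. ∎

### A.3 Proof of Lemma 9

We use two known results.

- *Monotone minimal perfect hashing* [2]. For a set of $t$ keys of $O(\log n)$ bits, $O(t\log\log n+\log n)$ bits suffice to return the rank of any member in constant time.
- *Sparse sequences* [17]. An increasing sequence of $t$ nonnegative integers below $U$ can be stored in $O(t+t\log(U/t)+\log U)$ bits with constant-time access.

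We may assume that $n$ is large. Let

$$L=\lceil\log n\rceil,\qquad F=2^{\lceil\sqrt{\log n\log\log n}\rceil},\qquad h=\lceil\log n/\log F\rceil .$$

Here, level $j$ consists of the aligned slabs of width $F^j$, for $0\le j\le h$. For a slab $P$ of level $j\ge1$, let $E_P$ be the set of cells of $P$ that are exposed in their level-$(j-1)$ slabs. It is a union of at most $2mF$ chains.

Suppose $x$ and $y$ see each other, and let $P$ be the lowest slab of positive level that contains both. Then $x,y\in E_P$. We find $P$ in constant time from the highest bit in which their columns differ, numbering columns from zero. It therefore suffices to compute ranks in $E_P$. All ranks below start at zero.

As in [10], the *origin* of $x$ is the highest slab $P$ with $x\in E_P$. We store its level $o(x)$ in $O(\log\log n)$ bits. Let $D_P$ be the set of cells with origin $P$, and let $\operatorname{key}(x)$ be the rank of $x$ in the set $D_P$ that contains it. We pay $\log m$ bits once for this key, and derive all other ranks from it.

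**Storing the keys.** Let $M=2mFL$. We store $\operatorname{key}(x)\bmod M$ explicitly, in $\log m+\log F+O(\log\log n)$ bits per cell.

For the quotients $\lfloor\operatorname{key}(x)/M\rfloor$, divide each row into pieces of $L^3$ cells. Each piece stores a list of its distinct quotients. Each cell stores an $O(\log\log n)$-bit index into the list of its piece.

Along one chain of $E_P$, the quotients of the cells of $D_P$ are monotone and take at most $|D_P|/M$ nonzero values. The total number of runs of equal nonzero quotients is therefore at most

$$\sum_P2mF\,|D_P|/M=N/L .$$

For a fixed row, level, and side (left or right), these runs span disjoint intervals of columns. Hence the lists have at most $N/L+(2h+1)\cdot O(N/L^3)$ entries in total. Together with their pointers, they take $O(N)$ bits.

**From keys to ranks.** Number the slabs of positive level. For every $P$ and every $x\in E_P$, form the triple $(P,o(x),\operatorname{key}(x))$. These triples are distinct, because $P$ and $o(x)$ determine the origin. There are $t\le hN$ of them. A monotone minimal perfect hash function maps each triple to its lexicographic rank.

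With each triple, associate the integer

$$h\sum_{P'<P}|E_{P'}|+(o(x)-1)\,|E_P|+\operatorname{rank}_{E_P}(x).$$

These integers increase with the lexicographic order and are smaller than $ht$. We store them as a sparse sequence. For every $P$, we also store $|E_P|$ and the sum over $P'<P$, which takes $O((n/F+h)\log n)=O(N)$ bits.

Given $x$ and $P$, we recover the key, hash the triple, read the associated integer, and subtract the first two terms. This gives the rank of $x$ in $E_P$ in constant time. The total space is

$$N\log m+N\log F+O(hN\log\log n)=N\log m+O\!\left(N\sqrt{\log n\log\log n}\right)$$

bits. ∎
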